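\documentclass{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\head}[1]{\par\medskip\textbf{#1}}
\newcommand{\step}[1]{\par\medskip\textit{#1}}

\title{\sc Element orders in the product of a conjugacy class and its inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
Let $K$ be the conjugacy class of an arbitrary element $x$ of a finite group $G$, and let $p$ be a prime. We prove that if no element of $KK^{-1}$ has order divisible by $p$, then the $p$-part of $x$ is central modulo $\OO_{p'}(G)$. This extends the $\mathrm{Z}_p^*$-theorem from $p$-elements to all elements. For $p=2$ we determine all classes with this property. In particular, if every commutator $[x,g]$ has odd order, then $[x,G]$ has elementary abelian Sylow $2$-subgroups.
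\end{abstract}

\section{Introduction}

A recurring question in finite group theory is how much normal structure can be read from a product of conjugacy classes. If $K=x^G$, then $KK^{-1}$ consists of the conjugates of the commutators $[x,g]$, and it generates the normal subgroup $[x,G]$. A. Beltr\'an, M.J. Felipe and C. Melchor \cite{BFM} proved that $KK^{-1}=1\cup D\cup D^{-1}$, with $D$ a class and $K\neq 1$, is impossible in a non-abelian simple group. H.P. Tong-Viet \cite{TV} later showed that this equality forces $\langle K\rangle$ to be solvable. His proof uses only the orders of the elements of $KK^{-1}$. He also showed that if these are all powers of a prime $p$, then $[x,G]$ is a $p$-group.

We study the much weaker hypothesis that a single prime $p$ is missing from these orders. When $x$ is a $p$-element, the $\mathrm{Z}_p^*$-theorem says that $x$ is then central modulo $\OO_{p'}(G)$. It is due to G. Glauberman \cite{Gl} for $p=2$, and to O.D. Artemovich \cite{Ar} and R.M. Guralnick and G.R. Robinson \cite{GR} for odd $p$. A version of it is a key step in \cite{BFM}. The hypothesis does not obviously pass from $x$ to its powers, so that theorem cannot simply be applied to the $p$-part $x_p$ of a general element. Our main result removes every restriction on $x$.

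\head{Theorem A.} {\it Let $G$ be a finite group, $p$ a prime, $x\in G$ and $K=x^G$. If every element of $KK^{-1}$ is $p$-regular, then $x_p$ is central modulo $\OO_{p'}(G)$.}
\medskip

For no prime can $x_p$ be replaced by $x$ (see Section 5). The core of Theorem A is the following property of simple groups. We write $[g,x]=g^{-1}g^x$.

\head{Theorem B.} {\it Let $S$ be a finite non-abelian simple group and $x\in\Aut(S)$. If a prime $p$ divides both $|S|$ and $o(x)$, then $p$ divides the order of $[g,x]$ for some $g\in S$.}
\medskip

For $p=2$ we obtain a complete description. We call a non-trivial element $s$ of a simple group $S$ {\it exceptional} in the following three cases:
\begin{enumerate}
\item[(E1)] $S=\SL_2(q)$ with $q\geq4$ even, and $s^{q+1}=1$;
\item[(E2)] $S=\PSL_2(q)$ with $q\equiv5\pmod 8$, and $s$ is unipotent;
\item[(E3)] $S={}^2G_2(q)$ with $q\geq 27$, and $s$ is central in a Sylow $3$-subgroup.
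\end{enumerate}

\head{Theorem C.} {\it Let $S$ be a finite non-abelian simple group and $1\neq x\in\Aut(S)$. Then $[g,x]$ has odd order for every $g\in S$ if and only if $x$ is conjugation by an exceptional element.}
\medskip

Factoring out $\OO_{2'}(G)$ does not change the parity of element orders, so the next theorem covers all finite groups.

\head{Theorem D.} {\it Let $G$ be a finite group with $\OO_{2'}(G)=1$, and let $K=x^G$. Every element of $KK^{-1}$ has odd order if and only if $x=zs$, where
\begin{enumerate}
\item $z\in\ZZ(G)$, and $s$ lies in a normal subgroup $N=S_1\times\cdots\times S_k$ of $G$, with $k\geq0$ and each $S_i$ simple;
\item for each $i$, the non-trivial projections to $S_i$ of the $G$-conjugates of $s$ form a single $S_i$-class of exceptional elements.
\end{enumerate}
In this case $N=[x,G]$.}
\medskip

Thus, in any finite group, if all commutators $[x,g]$ have odd order, then $[x,G]$ has elementary abelian Sylow $2$-subgroups. Moreover, $[x,G]$ has odd order, and so $\langle K\rangle$ is solvable, unless $[x,G]$ has a composition factor listed in (E1)--(E3). C. Acciarri, R.M. Guralnick and P. Shumyatsky \cite[Theorem 1.2]{AGS} proved the odd order conclusion for coprime automorphisms, and they observed by means of (E1) that it fails in general.

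Our proofs depend on the Classification of the Finite Simple Groups. They use no computer calculations; the data on sporadic groups come from \cite{Atlas} and \cite{GLS}.

\section{Preliminary results}

All groups are finite, apart from algebraic groups. We say that an automorphism (or an element) $x$ of $H$ is {\it $p$-quiet on $H$} if $[g,x]$ is $p$-regular for every $g\in H$. This property passes to $x$-invariant sections of $H$, to $H\langle x\rangle$, and to the $\Aut(H)$-conjugates of $x$. We need the $\mathrm Z_p^*$-theorem in the following form.

\head{Theorem 2.1} (\cite{Gl,Ar,GR}; see \cite[Theorem 5.1]{GTT}). {\it A $p$-element of $G$ which is $p$-quiet on $G$ is central modulo $\OO_{p'}(G)$.}

\head{Lemma 2.2.} {\it Let $x$ be $p$-quiet on $H$.
\begin{enumerate}
\item If $g$ and $g^x$ lie in a common $p$-subgroup of $H$, then $g^x=g$. In particular, $x$ centralizes every $x$-invariant section of $H$ which is a $p$-group.
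\item If $H$ is a direct product of subgroups of order divisible by $p$ which are permuted by $x$, then $x$ normalizes each of them.
\item $|\CC_H(x)|\geq |H|_p$.
\end{enumerate}}

{\it Proof.} In (1), $[g,x]$ is a $p$-regular $p$-element. For (2), apply (1) to a non-trivial $p$-element of a factor moved by $x$ (compare \cite[Section 2]{TV}). For (3), note that there are $|H:\CC_H(x)|$ distinct elements $[g,x]$. As $[g,x][g',x]^{-1}$ is conjugate to $[gg'^{-1},x]$, they lie in distinct right cosets of a Sylow $p$-subgroup. $\Box$
\medskip

For a normal subset $A$ of $H$ and $\chi\in{\rm Irr}(H)$, put $\omega_\chi(A)=\sum_{a\in A}\chi(a)/\chi(1)$. Let $d(H)$ be the least degree of a non-principal irreducible character of $H$.

\head{Lemma 2.3.} {\it Let $x\in\Aut(H)$. The number of $g\in H$ with $[g,x]\in A$ is
\begin{equation}\label{count}
\sum_{\chi}|\tilde\chi(x)|^2\,\overline{\omega_\chi(A)},
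\end{equation}
where $\chi$ runs over the $x$-invariant irreducible characters of $H$ and $\tilde\chi$ is an extension of $\chi$ to $H\rtimes\langle x\rangle$. If $x$ is $p$-quiet, $c\in H$ is $p$-singular, and $A$ is a non-empty normal set of $p$-singular elements, then
\begin{equation}\label{bounds}
(|\CC_H(x)|-1)\max_{\chi\neq1_H}\frac{|\chi(c)|}{\chi(1)}\geq1,
\qquad |\CC_H(x)|>d(H)\sqrt{|A|/|H|}.
\end{equation}}

{\it Proof.} By Schur's lemma, the average of $\chi([g,x])$ over $g\in H$ is $|\tilde\chi(x)|^2/\chi(1)$ if $\chi$ is $x$-invariant, and $0$ otherwise. Expanding the characteristic function of $A$ gives (\ref{count}). Taking $A=\{1\}$ shows that $\sum_\chi|\tilde\chi(x)|^2=|\CC_H(x)|$.

If (\ref{count}) vanishes, the non-principal terms cancel the principal term $|A|$, so $(|\CC_H(x)|-1)\max_{\chi\ne1_H}|\omega_\chi(A)|\geq|A|$. The first inequality is the case $A=c^H$. The second follows from the Cauchy--Schwarz bound $|\omega_\chi(A)|\leq\sqrt{|A||H|}/\chi(1)$. $\Box$
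\medskip

By a group of Lie type in characteristic $r$ we mean $S=\OO^{r'}(\mathcal G^F)$, where $\mathcal G$ is a simple algebraic group of adjoint type and $F$ is a Steinberg endomorphism. We write $\ell$ and $h$ for the rank and Coxeter number of $\mathcal G$, so $\dim\mathcal G=\ell(h+1)$. The parameter $q$ is the usual power of $r$, as in $\PSU_n(q)$, ${}^3D_4(q)$ and ${}^2G_2(q)$. The {\it nodes} of $S$ are those of the diagram of its building, and their number is the {\it BN-rank}.

For a parabolic subgroup $P$, put $L_P=\OO^{r'}(P/\OO_r(P))$ and $\overline L_P=L_P/\ZZ(L_P)$. The latter is a direct product of groups of Lie type. We use \cite[Chapters 2--4]{GLS} for standard facts on these groups and their automorphisms. The Tits group is treated with the sporadic groups. We regard $A_5$, $A_6$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\SL_2(4)$, $\PSL_2(9)$, $\PSU_3(3)$ and $\SL_2(8)$.

The Steinberg character $\St$ is afforded by the top reduced homology of the building, so it has an integer value $\St(x)$ at each $x\in\Aut(S)$. The next lemma adapts an argument of R. Gow \cite{Gow} to automorphisms.

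\head{Lemma 2.4.} {\it Let $S$ be of Lie type, let $p\neq r$ divide $|S|$, and let $x\in\Aut(S)$ be $p$-quiet. Then $x$ normalizes a proper parabolic subgroup. If $S$ has BN-rank one, the number of Borel subgroups normalized by $x$ is $1$ modulo $r$.}
\medskip

{\it Proof.} Let $A$ be a class of elements of order $p$. Then $r$ divides $|A|$. Every $\chi\neq\St$ lies in the principal $r$-block \cite[Section 8.5]{Hum}, so $\overline{\omega_\chi(A)}\equiv|A|\equiv0$ modulo a prime ideal over $r$. On the other hand, $\omega_{\St}(A)=\pm|A|_{r'}$. Since (\ref{count}) vanishes, $r$ divides $\St(x)$.

If $x$ stabilized no non-empty simplex of the building, the Hopf trace formula would give $\St(x)=\pm1$. In BN-rank one, $\St(x)+1$ is the number of fixed Borel subgroups. $\Box$
\medskip

The second half of the next proof is close to results on opposition in \cite{DPV}. We give a direct argument.

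\head{Lemma 2.5.} {\it Let $S$ be simple of Lie type and let $1\ne x\in\Aut(S)$ be $r$-quiet. Then $S$ has BN-rank one, and $\CC_S(x)$ is an $r'$-group of order greater than $|S|_r$.}
\medskip

{\it Proof.} Suppose that $x$ centralizes an $r$-subgroup $R\neq1$ of $S$, and let $N=\NN_{S\langle x\rangle}(R)$. Then $\FF^*(N)=\OO_r(N)$ by \cite[Corollary 3.1.4]{GLS}. As $x$ centralizes $\OO_r(N)$, it is an $r$-element, contrary to Theorem 2.1. Together with Lemma 2.2(3), this proves the assertion on $\CC_S(x)$. Lemma 2.2(1) now gives $U\cap U^x=1$ for every Sylow $r$-subgroup $U$. So $x$ maps every chamber of the building to an opposite chamber.

Let $\Delta$ be the set of chambers. For $w$ in the Weyl group of the building, let $T_w$ be the operator on $\F_r\Delta$ which sends a chamber to the sum of the chambers in relative position $w$. Put $e_w=(-1)^{l(w)}T_w$. For a simple reflection $s$, the product $e_we_s$ is $e_{ws}$ if $l(ws)>l(w)$, and $e_w$ otherwise. Hence a product of at least $l(w_0)$ operators $e_w$, each $w$ involving all simple reflections, equals $e_{w_0}$. Conjugation by $x$ permutes these operators.

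Let $c$ be a Coxeter element and $n$ a large power of $r$. Then $(xe_c)^n=x^ne_{w_0}=(xe_{w_0})^n$, so in $\F_r$ we have
$${\rm tr}(xe_c)={\rm tr}(xe_{w_0})=\pm|\Delta|\neq0.$$
Some chamber is therefore in relative position $c$ to its image. Thus $c=w_0$, and the BN-rank is one. $\Box$

\head{Lemma 2.6.} {\it Let $S=\PSL_2(q)$ with $q\geq4$, let $p\neq r$ divide $|S|$, and let $1\neq x\in\Aut(S)$ be $p$-quiet. Then one of the following holds:
\begin{enumerate}
\item $p=2$, $q\equiv5\pmod8$, and $x$ is a unipotent element of $S$;
\item $p$ is an odd divisor of $q+1$, and $x$ is a field automorphism of order $2$.
\end{enumerate}}

{\it Proof.} By Lemma 2.4, we may assume that $x$ acts on the projective line as $z\mapsto az^\sigma+b$, and that its number of fixed points in $\F_q$ is divisible by $r$. So the additive map $z\mapsto az^\sigma-z$ has a kernel. After conjugating, we may assume $a=1$.

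Suppose that $\sigma=1$. Taking $x=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $g\in\SL_2(q)$ with lower left entry $c$, we find
\begin{equation}\label{trace}
{\rm tr}\,[g,x]=2+c^2.
\end{equation}
If $q$ is even, every trace occurs, a contradiction. Let $q$ be odd. Then $\lambda+\lambda^{-1}-2$ is a square in $\F_q$ when $\lambda$ is a non-zero square in $\F_q$, and also when $\lambda\in\F_{q^2}$ has order $q+1$. These eigenvalues give a $p$-singular commutator in $S$, unless $p=2$ and $q\equiv5\pmod 8$.

Now let $\sigma$ have order $k>1$, and write $q=q_0^k$. For $c$ of order $p$ and $\chi\neq1_S$, the character table gives $|\chi(c)|/\chi(1)\leq2/(q-1)$. So $|\CC_S(x)|\geq(q+1)/2$ by (\ref{bounds}). If $x$ fixes no point of $\F_q$, then $b$ has non-zero trace to $\F_{q_0}$. In this case $\CC_S(x)$ consists of the translations by elements of $\F_{q_0}$, and is too small.

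We may thus assume $x=\sigma$. Then $\CC_S(x)\leq{\rm PGL}_2(q_0)$, with index $2$ if $q$ and $k$ are odd. The bound leaves only $k=2$, and $k=3$ with $q$ even. For $\alpha\in\F_q\setminus\F_{q_0}$ and $g=1+c\left(\begin{smallmatrix}-\alpha&\alpha^2\\-1&\alpha\end{smallmatrix}\right)$, we have
$${\rm tr}\,[g,x]=2+cc^\sigma(\alpha-\alpha^\sigma)^2.$$
If $k=3$ and $q$ is even, this takes every value in $\F_q$, a contradiction. If $k=2$, it takes every value in $\F_{q_0}$. Then $p$ does not divide $q_0^2-1=q-1$, and (2) holds. $\Box$

\section{Proofs of Theorems A and B for odd primes}

In this section $p$ is odd. The case $p=2$ will follow from Theorems C and D. The next lemma reduces Theorem A to Theorem B, and also supplies our inductive hypothesis.

\head{Lemma 3.1.} {\it Let $x$ be $p$-quiet on $H$. If Theorem B holds for $p$ and every non-abelian composition factor of $H$, then $[H,x_p]$ is a $p'$-group.}
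\medskip

{\it Proof.} Let $G$ be $H\langle x\rangle$ modulo its largest normal $p'$-subgroup, and write $x=us$ in $G$ with $u=x_p$ and $s=x_{p'}$. We show that $u\in\ZZ(G)$. By Lemma 2.2, $x$ centralizes $\OO_p(G)$ and normalizes each component $L$. By Theorem B, $u$ centralizes $L/\ZZ(L)$, and hence $L$. So $u\in\ZZ(\FF^*(G))\leq\OO_p(G)$.

Let $M=\langle x^G\rangle$, which centralizes $\OO_p(G)$. Fix $g\in G$. Then $z=u^{-1}u^g$ is a $p$-element of $\ZZ(M)$. For every $m\in M$, the element $x^{-1}x^{gm}=z\,s^{-1}s^{gm}$ is $p$-regular. Thus all elements of $A^{-1}B$ have $p$-part $z^{-1}$, where $A=s^M$ and $B=(s^g)^M$.

Choose $j$ with $j\equiv1\pmod{|M|_{p'}}$ and $j\equiv-1\pmod{|M|_p}$. By Galois conjugation of the character formula for class multiplication, the structure constants are unchanged when all three classes are replaced by the classes of $j$-th powers. This fixes $A$ and $B$. Hence $c\in A^{-1}B$ implies $c^j\in A^{-1}B$. Comparing $p$-parts gives $z=z^{-1}$, so $z=1$. $\Box$
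\medskip

{\it Proof of Theorem B for odd $p$.} Let $(S,x)$ be a counterexample with $|S|$ minimal. Put $u=x_p\neq 1$ and $s=x_{p'}$, and let $v\in\langle u\rangle$ have order $p$. By Theorem 2.1, $s\neq1$. By Lemma 3.1,
\begin{equation}\label{ind}
[H,u]\mbox{ is a $p'$-group for every proper $x$-invariant section $H$ of $S$.}
\end{equation}

\step{Step 1. The element $v$ is not $S$-conjugate to any other power of itself, and $S$ is of Lie type in characteristic $r\neq p$.}
\medskip

The first assertion is (\ref{ind}) with $H=\NN_S(\langle v\rangle)$. If $S$ is alternating or sporadic, then $v\in S$. In $A_n$, an element of order $3$ is real, and an element $v$ of prime order $p\geq5$ is conjugate to $v^4$. In a sporadic group, every element of odd prime order is conjugate to another of its powers \cite{Atlas}. So $S$ is of Lie type.

Suppose that $p=r$. By Lemma 2.5, $S$ is $\PSL_2(q)$, $\PSU_3(q)$ or ${}^2G_2(q)$, and $v\notin S$. So $v$ is a field automorphism. Then $|\CC_S(x)|\leq|\CC_S(v)|_{p'}$, which is less than $q^{2/p}$, $q^{5/p}$ or $q^{4/p}$ respectively. This contradicts $|\CC_S(x)|>|S|_p$.

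Hence $p\neq r$. By Lemma 2.6, we also have $S\neq\PSL_2(q)$.

\step{Step 2. Suppose that $p$ divides $q^2-1$ and that $S$ is not a Suzuki or Ree group. Then $x$ normalizes a Borel subgroup and is transitive on the nodes. In particular, $S$ is $\PSL_3(q)$, $\PSU_3(q)$, ${\rm Sp}_4(2^n)$ or $G_2(3^n)$.}
\medskip

For any parabolic subgroup $P$, each factor of $\overline L_P$ has order divisible by $p$. Moreover $\OO_{p'}(\overline L_P)=1$: the only non-simple factors that can occur are $\SL_2(2)$, $\PSU_3(2)$ and ${\rm Sp}_4(2)$, with $p=3$.

Take a minimal $x$-invariant parabolic subgroup $B$. If $\overline L_B\ne1$, then $x$ normalizes each of its factors by Lemma 2.2, and Lemma 2.4 contradicts minimality. So $B$ is a Borel subgroup.

Suppose that $x$ is intransitive on the nodes. Each orbit gives a proper $x$-invariant parabolic subgroup $P>B$, and $u$ centralizes $\overline L_P$ by (\ref{ind}). The number of Borel subgroups opposite to $B$ is a power of $r$, so $u$ normalizes one of them. It then normalizes the corresponding root subgroups $X_{\pm\alpha}$ for every node $\alpha$. It centralizes them, as each embeds in some $\overline L_P$. They generate $S$, so $u=1$, a contradiction.

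\step{Step 3. The automorphism $v$ is a field automorphism.}
\medskip

Graph and graph-field automorphisms of odd prime order occur only for $p=3$ in types $D_4$ and ${}^3D_4$. These cases are excluded by Step 2. Suppose then that $v$ is inner-diagonal, so it lies in an $F$-stable maximal torus $\mathcal T$ of $\mathcal G$. Since $\mathcal G^F=S\mathcal T^F$, the $F$-fixed elements of the Weyl group $W$ of $\mathcal T$ act on $\mathcal T^F$ as elements of $S$. If $-1\in W$, then $v$ is real, against Step 1.

Otherwise $F$ acts on the character group of $\mathcal T$ as $q\phi$, with $\phi^2\in W^F$. So $v$ is conjugate to $v^{q^2}$, and $p$ divides $q^2-1$. By Step 2, $S=\PSL_3^\epsilon(q)$, where $\epsilon=-1$ denotes the unitary group, and $v$ lies in a torus of a Borel subgroup.

We claim that $v$ is a pseudo-reflection and that $p$ divides $q-\epsilon$. If $\epsilon=-1$, that torus is cyclic of order $q^2-1$. Its elements of order dividing $q-1$ are real, and those of order dividing $q+1$ are pseudo-reflections. If $\epsilon=1$, let $\lambda,\mu\in\F_q$ be the values of the simple roots at $v$. As $x$ fixes $v$ and interchanges the nodes, $\mu=\lambda^\sigma$ and $\lambda=\mu^\sigma$ for some $\sigma\in\Aut(\F_q)$. Thus $\lambda$ has order $p$ and $\mu=\lambda^{\pm1}$. Since $v$ is not real, $\mu=\lambda^{-1}$. This proves the claim.

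Now $q\geq4$, and $x$ normalizes $L=\OO^{r'}(\CC_S(v))\cong\SL_2(q)$. Suppose that it acts non-trivially. By Lemma 2.6, $\epsilon=-1$ and the automorphism $\sigma$ of $\F_{q^2}$ attached to $x$ has order $4$. But $\sigma$ fixes the $p$-th roots of unity, because $x$ fixes $v$, whereas $\sigma^2$ inverts them.

So $x$ centralizes $L$. The automorphisms which centralize $L$ are the pseudo-reflections with the same eigenspaces as $v$, and graph automorphisms inverting them. Hence $x={\rm diag}(\nu,1,1)$ in a suitable basis, orthonormal if $\epsilon=-1$. On the subgroup $\SL_2(q)$ of the first two coordinates, $x$ induces an automorphism of order divisible by $p$. This contradicts Lemma 2.6.

\step{Step 4. One of the following holds:}
\begin{enumerate}
\item[(a)] {\it $S$ is classical and $5\leq p\leq h$; moreover $p\leq\ell$ in type $A$, and $\ell\geq5$ in type $D$;}
\item[(b)] {\it $S=F_4(q)$ and $p=5$, or $S$ is of type $E_6$, ${}^2E_6$, $E_7$ or $E_8$ and $p\in\{5,7\}$;}
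\item[(c)] {\it $S={}^2F_4(q)$ and $p\in\{3,5\}$.}
\end{enumerate}

By Step 3, $q=q_1^p\geq8$ and $v$ is induced by a Steinberg endomorphism $F_1$ with $F_1^p=F$. Put $G_1=\mathcal G^{F_1}$ and $S_1=\OO^{r'}(G_1)$. Let $w$ be any element of prime order in $\langle s\rangle$, and put $M=|\CC_{G_1}(w)|$. Then $M\geq|\CC_S(x)|$. Also $w$ acts non-trivially on $S_1$, as $\CC_{\Aut(S)}(S_1)=\langle v\rangle$.

By \cite[Section 5]{IKS}, the proportion of $p$-singular elements of $S$ is at least $(1-1/p)/h$, unless $p=3$ and $S=\PSL_3^\epsilon(q)$ with $(q-\epsilon)_3=3$. The exception does not arise when $q$ is a cube. So (\ref{bounds}) gives
\begin{equation}\label{main}
M>d(S)\sqrt{(1-1/p)/h}.
\end{equation}
For $q\geq8$, the Landazuri--Seitz bounds \cite[Table 5.3.A]{KL} imply the following lower bounds for $d(S)$. The first row includes the twisted classical groups.
$$\begin{array}{c|c|c|c}
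A_\ell\ (\ell\geq2)&B_\ell,C_\ell\ (q\mbox{ odd})&C_\ell\ (q\mbox{ even})&D_\ell\\ \hline
q^{\ell-1}(q-1)&(q^\ell-1)/2&q^\ell&q^{2\ell-3}/2
\end{array}$$
$$\begin{array}{c|c|c|c}
{}^2B_2&{}^2G_2&{}^2F_4&G_2,\ {}^3D_4,\ F_4,\ E_6^\pm,\ E_7,\ E_8\\ \hline
(q-1)\sqrt{q/2}&q(q-1)&q^5&q^a/2,\quad a=3,5,8,11,17,29
\end{array}$$
If $S$ is classical or of type $G_2$, then $\CC_{S_1}(w)$ has index at least $q_1^\ell$ in $S_1$. This follows from \cite[Table 5.2.A]{KL} for simple classical $S_1$, and is immediate in the other cases. As $|G_1|<q_1^{\ell(h+1)}$, we get $M\leq q_1^{\ell h}$. In type $D_4$ the index is at least $q_1^6$, so $M\leq q_1^{22}$.

Suppose that $S$ is classical. If $S={\rm Sp}_4(q)$ with $q$ even and $p=3$, then $M\leq q_1^6$ and $d(S)\geq q(q-1)^2/2$, contrary to (\ref{main}). (See \cite[Chapter 3]{BG} for the centralizers of elements of prime order.) By Step 2, we now have $p\geq5$ unless $S=\PSL_3^\epsilon(q)$. Rewrite (\ref{main}) as
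\begin{equation}\label{theta}
M>\theta\, q_1^{\ell(p-1)},\qquad \theta=q_1^\ell\,\frac{d(S)}{q^\ell}\sqrt{\frac{1-1/p}{h}}.
\end{equation}
The table gives these estimates:
\begin{itemize}
\item in type $A$, $\theta>3/2$, and $\theta>\ell+1$ if $\ell\geq5$;
\item in types $B$ and $C$, $\theta>1$, and $\theta>2$ if $\ell\geq3$;
\item in type $D$, $\theta>4$.
\end{itemize}
Since $M\leq q_1^{\ell h}$, it follows that $p\leq h$. In type $A$ with $p=\ell+1$, we have $\ell\ne3$ and $o(w)\neq\ell+1$. Then $M\leq\frac32q_1^{\ell^2}$, the largest centralizers being those of transvections and pseudo-reflections. This contradicts (\ref{theta}). In type $D_4$, the bound $M\leq q_1^{22}$ contradicts (\ref{main}). So (a) holds.

Suppose that $S$ is of exceptional type, but not a Suzuki or Ree group. By Step 2, $p\geq5$. Also $p\geq7$ for ${}^3D_4(q)$, whose order is divisible by $5\neq r$ only if $q^2-1$ is. For $G_2(q)$, the bound $M\leq q_1^{12}$ contradicts (\ref{main}). In the other cases the right side of (\ref{main}) exceeds $q_1^{pa}/14$, while $M<q_1^{\dim\mathcal G}$. So $pa<\dim\mathcal G+4$, which leaves only (b).

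For ${}^2B_2(q)$ and ${}^2G_2(q)$ we have $p\geq5$, with $M<q_1^5$ and $M<q_1^7$ respectively. Both contradict (\ref{main}). For ${}^2F_4(q)$ we have $M<q_1^{26}$, and (\ref{main}) gives (c).

\step{Step 5. The final contradiction.}
\medskip

We use the following consequence of Fermat's little theorem and the order formulas.
\begin{quote}
$(*)$ A simple classical group in characteristic $r$ with Coxeter number at least $p-1$ has order divisible by $p$. Groups of types $F_4$, $E_6^\pm$, $E_7$, $E_8$ have order divisible by $35$, and groups of type ${}^2F_4$ have order divisible by $15$.
\end{quote}

Suppose first that $s$ is an $r$-element. By (\ref{ind}) and $(*)$, $u$ centralizes $S_1$. Also $s$ normalizes a Sylow $r$-subgroup of $S_1$, which lies in a unique Borel subgroup of $S$. So $x$ normalizes this Borel subgroup. Choose a parabolic subgroup $P$ above it whose Levi factor has the following root system:
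$$\begin{array}{c|cccccc}
\mathcal G&A_\ell&B_\ell&C_\ell&D_\ell&F_4&E_6,E_7,E_8\\ \hline
L_P&A_{\ell-2}&B_{\ell-1}&C_{\ell-1}&D_{\ell-1}&B_2&A_5
\end{array}$$
The subdiagram can be taken invariant under all diagram symmetries, so $P$ is $x$-invariant. For ${}^2F_4(q)$, take instead $L_P=\SL_2(q)$ if $p=3$ and $L_P={}^2B_2(q)$ if $p=5$. In every case $\overline L_P$ is simple of order divisible by $p$, by Step 4 and $(*)$. But $v$ induces a non-trivial field automorphism on it, contrary to (\ref{ind}).

We may therefore choose $w$ with $o(w)\neq r$. Then $H=\OO^{r'}(\CC_S(w))$ is $x$-invariant, and is a central product, possibly empty, of quasisimple groups of Lie type. None of them is centralized by $v$. Indeed, on a factor which $v$ normalizes, passing to the fixed points of $F_1$ replaces the $r$-part of the order by its $p$-th root. So $H=[H,v]$, and $H$ is a $p'$-group by (\ref{ind}).

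If $w$ were a field or graph-field automorphism, $H$ would have the same root system as $S$, contrary to $(*)$. So $w$ is induced by a semisimple automorphism of $\mathcal G$ commuting with $F_1$. Let $\mathcal C$ be its centralizer in $\mathcal G$. Then $\mathcal C^\circ$ is reductive of rank at most $\ell$, and $|\mathcal C:\mathcal C^\circ|\leq f$, where $f$ is the index of the root lattice in the weight lattice. If $h'\geq1$ bounds the Coxeter numbers of the simple factors of $\mathcal C^\circ$, then in cases (a) and (b)
$$M=|\mathcal C^{F_1}|\leq f\,q_1^{\ell(h'+1)}.$$

In case (a), $(*)$ allows $h'=p-2$. Since $f<\theta$, this contradicts (\ref{theta}). In case (b), $(*)$ allows $h'=6$, so $M\leq3q_1^{7\ell}$. Since $5a-7\ell\geq12$, this contradicts $M>q_1^{pa}/14$. In case (c), the centralizers of non-trivial semisimple elements of ${}^2F_4(q_1)$ have order at most $q_1^8$ by \cite{Sh}, and this contradicts (\ref{main}). $\Box$
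\medskip

Theorem A for odd $p$ now follows from Lemma 3.1 with $H=G$.

\section{Proofs of Theorems C and D}

We first verify the examples.

\head{Lemma 4.1.} {\it Let $s$ be an exceptional element of $S$.
\begin{enumerate}
\item $s$ is $2$-quiet on $S$.
\item If $s'\in S$ is exceptional and not conjugate to $s$, then $s^{-1}s'^g$ has even order for some $g\in S$.
\item In case {\rm (E2)}, $s$ is not $2$-quiet on $\SL_2(q)$.
\end{enumerate}}

{\it Proof.} In case (E1), the elements of even order are the conjugates of the matrices $t_c=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ with $c\neq0$. Every conjugate $y$ of $s$ has lower left entry $y_{21}\neq0$, and ${\rm tr}(yt_c)={\rm tr}(y)+cy_{21}$. So $yt_c$ is never conjugate to $s$, while it is conjugate to $s'$ for a suitable $c$. This proves (1) and (2).

In cases (E2) and (E3), the class $K=s^S$ is real and the Sylow $2$-subgroups of $S$ are elementary abelian. Hence every square in $S$ has odd order. Let $a,b\in K$. If they lie in the same Sylow $r$-subgroup, then $ab$ has odd order. Otherwise they lie in opposite Sylow $r$-subgroups $U$ and $U^-$. The torus normalizing both is transitive on $K\cap U^-$, and every element interchanging $U$ and $U^-$ is an involution (see \cite{Ward} for the Ree groups). So $b=a^w$ for an involution $w$, and $ab=(aw)^2$ has odd order. This proves (1).

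In (E3) there is only one exceptional class. In (E2), the elements $s^{-1}s'^g$ have traces $2+\nu c^2$, with $\nu$ a fixed non-square. These include $0$, as $-2$ is a non-square. Finally, (\ref{trace}) takes the value $-2$, which proves (3). $\Box$

\head{Lemma 4.2.} {\it If Theorem C holds for the non-abelian composition factors of $G$, then Theorem D holds for $G$.}
\medskip

{\it Proof.} The conditions are sufficient by Lemma 4.1(1), since exceptional elements have odd order. They also imply $[x,G]=N$.

Conversely, let $x$ be $2$-quiet. By Lemma 2.2, $x$ centralizes $\OO_2(G)$ and normalizes each component $L$. If it does not centralize $L$, it acts on $L/\ZZ(L)$ as an exceptional element. The only proper covering groups of the groups in (E1)--(E3) are the groups $\SL_2(q)$ with $q\equiv5\pmod8$. So $\ZZ(L)=1$ by Lemma 4.1(3).

Let $N=S_1\times\cdots\times S_k$ be the product of the components on which some conjugate of $x$ acts non-trivially. Choose $s\in N$ acting on $N$ as $x$ does. Then $z=xs^{-1}$ centralizes $\FF^*(G)$, so it lies in the $2$-group $\ZZ(\FF^*(G))$. For $g\in G$, the element $[g,x]=[g,z][g,s]$ of $\ZZ(\FF^*(G))\times N$ has odd order. Hence $z\in\ZZ(G)$. Condition (2) follows from Lemma 4.1(2). $\Box$
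\medskip

{\it Proof of Theorem C.} One implication is Lemma 4.1(1). Let $(S,x)$ be a counterexample to the other with $|S|$ minimal, and put $C=\CC_S(x)$. By Theorem 2.1, $x$ is not a $2$-element. Applying Lemma 4.2 to $H\langle x\rangle/\OO_{2'}(H\langle x\rangle)$ gives the following.
\begin{quote}
$(\dagger)$ Let $H$ be a proper $x$-invariant section of $S$. If $H$ is solvable, then $[H,x]$ has odd order. If $H$ is quasisimple and $[H,x]\neq1$, then $H/\OO_{2'}(H)$ is simple and $x$ acts on it as an exceptional element.
\end{quote}
In particular, $x$ centralizes every proper $x$-invariant section $\SL_2(q')$ with $q'$ odd.

\step{Case 1. $S=A_n$ with $n\geq7$.}
\medskip

Here $x\in S_n$. A transposition or a $3$-cycle acts non-trivially on a four-group which it normalizes, against Lemma 2.2. For any other $x$ there are points $a\neq b$ with $\{a,b\}\cap\{a^x,b^x\}=\emptyset$. Take points $c\neq d$ outside $\{a,b\}$ and outside its preimage under $x$. If $g=(a\,b)(c\,d)$, then $g^x$ fixes $a$ and $b$. So $[g,x]$ interchanges them, and has even order.

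\step{Case 2. $S$ is sporadic.}
\medskip

We use two facts from \cite{Atlas} and \cite[Table 5.3]{GLS}.
\begin{itemize}
\item If $t\in S$ is an involution, then $\OO_{2'}(\CC_S(t))=1$. Moreover, $\CC_S(t)$ has no component listed in (E1)--(E3), except for $2\times A_5$ in $J_1$, $2\times S_5$ in $M_{12}$, and $2^2\times A_5$ in $J_2$.
\item If an automorphism of $S\neq J_1$ has a centralizer in $S$ of odd order at least $|S|_2$, then it lies in class $3B$ of $J_3$ or class $7C$ of $He$.
\end{itemize}
In $J_1$ we have $|C|\leq30$ and $d(S)=56$, and $|\chi(c)|\leq1$ for all irreducible $\chi$ when $c$ has order $6$. This contradicts (\ref{bounds}).

Let $S\neq J_1$, and recall that $|C|\geq|S|_2$. If $C$ contains an involution $t$, apply Lemma 4.2 to $\CC_S(t)\langle x\rangle$. It shows that $S$ is $M_{12}$ or $J_2$ and that $x_{2'}$ has order $5$. The bound on $|C|$ then leaves only the classes $5A$ and $5B$ of $J_2$. If $|C|$ is odd, the second fact applies.

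In the three remaining groups $J_2$, $J_3$ and $He$, the element $x$ commutes with an element of class $3A$, $3A$ or $7A$ respectively. The centralizer of that element is $3.A_6$, $3\times A_6$ or $7\times\PSL_3(2)$, and $x$ acts non-trivially on its component. This contradicts $(\dagger)$.

\step{Case 3. $S$ is of Lie type in characteristic $2$.}
\medskip

By Lemma 2.5, $S$ has BN-rank one and $C$ has odd order greater than $|S|_2$. The group ${}^2B_2(q)$ has no such subgroup \cite{Suz}. In $\PSU_3(q)$, subgroups of odd order have order at most $3(q+1)^2$ by \cite{Har}. This leaves only $C=5^2{:}3$ in $\PSU_3(4)$, which has trivial centralizer in $\Aut(S)$. In $\SL_2(q)$, the group $C$ must be cyclic of order $q+1$. It is self-centralizing in $\Aut(S)$, so $x$ is as in (E1), a contradiction.

\step{Case 4. $S$ is of Lie type in odd characteristic, of BN-rank at least $2$.}
\medskip

Let $P$ be a proper $x$-invariant parabolic subgroup; one exists by Lemma 2.4. Each factor of $L_P$ is quasisimple, $\SL_2(3)$ or $\PSL_2(3)$, and is normalized by $x$ by Lemma 2.2. By $(\dagger)$, $x$ centralizes the factor, unless it is $\PSL_2(q')$ with $q'\equiv5\pmod8$ and $x$ acts as a unipotent element. Hence $x$ fixes every node of $L_P$, and normalizes a Borel subgroup $B\leq P$. Put $U=\OO_r(B)$.

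Applying this to each orbit of $x$ on the nodes, we see that $x$ either fixes all nodes or is transitive on them. In the latter case $S$ is $\PSL_3(q)$ or $G_2(3^n)$, with simple roots $\alpha$ and $\beta$. Then $x$ interchanges the distinct involutions $h_\alpha(-1)U$ and $h_\beta(-1)U$ of the abelian group $B/U$, against Lemma 2.2. So $x$ fixes all nodes.

Assume that $S$ is not ${\rm PSp}_4(q)$ with $q\equiv5\pmod8$. Then every node belongs to a proper parabolic subgroup $P$ such that $L_P$ has no factor $\PSL_2(q')$ with $q'\equiv5\pmod8$. In BN-rank at least $3$, take a connected subdiagram with two nodes. In BN-rank $2$, take the node itself: $L_P$ is $\SL_2(q^j)$, $\PSL_2(q^2)$, ${\rm SU}_3(q)$, or $\PSL_2(q)$ in ${\rm PSp}_4(q)$. Whenever such a $P$ contains an $x$-invariant Borel subgroup, $x$ centralizes $L_P$. So every chamber adjacent to a fixed chamber is fixed. The building is connected, so $x=1$.

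Finally, let $S={\rm PSp}_4(q)$ with $q\equiv5\pmod8$, and let $P\geq B$ be the stabilizer of a $1$-space. Then $x$ centralizes $L_P\cong\SL_2(q)$ and acts unipotently on the other Levi factor. So $x$ has no field part and no torus part, and $x\in\OO_r(P)$. Thus $x=1+n$ with $n\ne0=n^2$. The form $(ne,f)$ is symmetric and non-zero, so $(ne,e)\neq0$ for some vector $e$. The plane $\langle e,ne\rangle$ is non-degenerate and $x$-invariant, and $x$ acts non-trivially on its group $\SL_2(q)\leq S$. This contradicts $(\dagger)$.

\step{Case 5. $S$ is of Lie type in odd characteristic, of BN-rank $1$.}
\medskip

Lemma 2.6 excludes $\PSL_2(q)$. By Lemma 2.4, $x$ normalizes a Borel subgroup $B$. Again put $U=\OO_r(B)$.

Let $S=\PSU_3(q)$, and let $\sigma\in\Aut(\F_{q^2})$ be attached to $x$. As $x$ centralizes the Sylow $2$-subgroup of $B/U$, the automorphism $\sigma$ fixes all $2$-elements of $\F_{q^2}^*$. So $\sigma$ has odd order. Take an isotropic point moved by $x$, and let $g_a$, for $a\in\F_q$, be the transvections with this center, parametrized linearly. The elements $g_a$ and $g_a^x$ lie in opposite root subgroups of a subgroup $\SL_2(q)$ of $S$. There $[g_a,x]$ has trace $2+\beta aa^\sigma$, for a fixed $\beta\in\F_q^*$. As $\sigma$ has odd order, $aa^\sigma$ runs over all squares of $\F_q$.

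An element of odd order in $\SL_2(q)$ is a square $y^2$ with ${\rm tr}(y)\neq0$, and its trace is ${\rm tr}(y)^2-2$. So $4+\beta c^2$ is a non-zero square for every $c\in\F_q$. The conic $b^2-\beta c^2=4$ then has $2q$ affine points, whereas it has at most $q+1$.

Let $S={}^2G_2(q)$; we use the facts in \cite{Ward}. Suppose that $x$ centralizes an involution $t$. Then $\CC_S(t)=\langle t\rangle\times\PSL_2(q)$ with $q\equiv3\pmod8$. By $(\dagger)$, $x$ centralizes $\CC_S(t)$, which forces $x=t$. So $|C|$ is odd. The intersection of two Borel subgroups has a unique involution, so $B$ is the only Borel subgroup normalized by $x$. Thus $C\leq B$. A non-trivial element of $B$ of order prime to $6$ lies in exactly two Borel subgroups, so it cannot commute with $x$. Hence $C\leq U$.

If $x\in S$, then $x\in U$. The elements of $\ZZ(U)$ are exceptional, those of $U'\setminus\ZZ(U)$ have centralizers of even order, and those of $U\setminus U'$ have centralizers of order $3q$. If $x\notin S$, then it acts semilinearly on each of the three factors $\F_q$ of $1<\ZZ(U)<U'<U$, with a field automorphism of order at least $3$. Then $|C|\leq q$.

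In either case $|C|\leq3q$. But $d(S)=q^2-q+1$, and an element of order $q-1$ has a centralizer of order $q-1$. So (\ref{bounds}) gives $3q\sqrt{q-1}>q^2-q+1$, which is false for $q\geq27$. $\Box$
\medskip

Theorem D now follows from Lemma 4.2. Exceptional elements have odd order, so Theorem C gives Theorem B for $p=2$. In Theorem D we have $x_2=z$, which gives Theorem A for $p=2$.

\section{Examples}

The first two examples, together with (E1)--(E3), show that $x_p$ cannot be replaced by $x$ in Theorem A.

\head{Example 5.1.} Let $p\geq5$, and let $K$ be the class of transpositions of $S_n$ with $n\geq p$. The elements of $KK^{-1}$ have orders $1$, $2$ and $3$, although $\OO_{p'}(S_n)=1$.

\head{Example 5.2.} Let $G={\rm PGL}_2(3^n)$ with $n\geq2$, and let $x$ be an involution with no fixed point on the projective line. As $x$ inverts $[x,g]$, this commutator cannot have a unique fixed point. So it is never $3$-singular.
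\medskip

The hypothesis that $p$ divides $|S|$ is needed in Theorem B.

\head{Example 5.3.} The group ${}^2B_2(8)$ has an automorphism of order $3$, but no element of order $3$.
\medskip

Our last example illustrates condition (2) of Theorem D.

\head{Example 5.4.} Let $x$ have order $13$ in $S=\PSL_2(13)$, and let $K=x^S$. By (\ref{trace}), the element orders in $KK^{-1}$ are $1$, $3$, $7$ and $13$. The element $(x,1)$ is still $2$-quiet on the wreath product $S\wr C_2$. However, $x$ is not $2$-quiet on ${\rm PGL}_2(13)$, where the two exceptional classes of $S$ are fused.

\end{document}
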